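\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Int}[2]{[\![#1,#2]\!]}

\title{Spectrum, Meyer sets and normalization in Cantor real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
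By a theorem of Akiyama, Komornik and Feng, if $1<\beta<m+1$ and the sums of powers of $\beta$ with digits $0,\ldots,m$ are uniformly discrete, then $\beta$ is a Pisot number. We show that this rigidity requires neither powers nor self-similarity. Let $(w_n)$ be any sequence of positive real numbers such that $\liminf (w_0+\cdots+w_{n-1})/w_n>1$. If the number of its subset sums in a unit interval is bounded, then the sums $\sum e_nw_n$ with $|e_n|\le H$ form a Meyer set for every $H$, and $\sum\|\xi w_n\|$ is arbitrarily small on a relatively dense set of real numbers $\xi$. The constant $1$ is optimal. A quantitative form of this result characterizes, among Cantor real bases with uniformly redundant digits, those in which normalization is computable by a finite B\"uchi automaton with advice. We also characterize, by a condition on a number field, those whose spectrum has no accumulation point. For an alternate base $(\beta_0,\ldots,\beta_{p-1})$ with product $\delta$, both properties hold if and only if $\delta$ is a Pisot number and all $\beta_i$ lie in $\Q(\delta)$.
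\end{abstract}

\maketitle

\section{Introduction}

A Cantor real base \cite{CC} is a sequence $\B=(\beta_n)_{n\in\N}$ of real numbers greater than $1$ whose product diverges. It gives to a bounded sequence of integers $a=a_0a_1a_2\cdots$ the value
\[
	\val_{\B}(a)=\sum_{n=0}^{+\infty}\frac{a_n}{\beta_0\cdots\beta_n}.
\]
Constant sequences are R\'enyi's real bases and periodic sequences are the alternate bases. A number usually has many representations in such a base. A basic question is whether a finite automaton can recognize that two representations have the same value, or convert a representation into the greedy one. This conversion is called normalization.

For one real base $\beta$, the answer is governed by the spectrum of Erd\H os, Jo\'o and Komornik \cite{EJK}, that is, the set of finite sums $\sum e_i\beta^i$ with integer digits $|e_i|\le m$. Frougny \cite{Frougny} showed that normalization is computable by a finite automaton when $\beta$ is a Pisot number. Converses for large alphabets are due to Berend and Frougny \cite{BF}, Bugeaud \cite{Bugeaud}, and Erd\H os and Komornik \cite{EK}. The sharp converse came later. For $\beta<m+1$, Akiyama and Komornik \cite{AK} proved that the spectrum has an accumulation point unless $\beta$ is a Pisot number, and Feng \cite{Feng} proved that $0$ is then such a point. The consequences for automata are drawn in \cite{FP}.

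Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a \cite{CCMP} studied alternate bases $(\beta_0,\ldots,\beta_{p-1})$. They constructed a finite normalizer when $\delta=\beta_0\cdots\beta_{p-1}$ is a Pisot number and every $\beta_i$ lies in $\Q(\delta)$. Their converse reduces to the single base $\delta$, and therefore needs an alphabet with digits up to $\lceil\delta\rceil-1$. They pointed out that a more general form of the theorem of Akiyama, Komornik and Feng would improve this. For non-periodic bases we know only of sufficient conditions, such as those for Ostrowski numeration \cite{Sturmian} and for sequences of Pisot numbers generating the same field \cite{CPR}. All the converses above, as well as the recent approach of Bandt and Meyer \cite{BM}, use that the spectrum is stable under multiplication by a fixed number. A general Cantor real base has no such symmetry.

Our main result, Theorem~\ref{Thm:Main}, removes the symmetry altogether. Consider any positive real numbers $w_0,w_1,w_2,\ldots$ such that
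\begin{equation}
\label{Eq:Liminf}
	\liminf_{n\to+\infty}\frac{w_0+\cdots+w_{n-1}}{w_n}>1.
\end{equation}
We prove that if the number of subset sums of the $w_n$ in a unit interval is bounded, then for every $H$ the finite sums $\sum e_nw_n$ with $|e_n|\le H$ are uniformly discrete. Moreover, this happens if and only if the set
\[
	\Big\{\xi\in\R : \sum_{n=0}^{+\infty}\|\xi w_n\|\le\varepsilon\Big\}
\]
is relatively dense for all $\varepsilon>0$, where $\|\cdot\|$ is the distance to $\Z$. When $(w_n)$ lists each power of $\beta$ exactly $m$ times, \eqref{Eq:Liminf} reads $\beta<m+1$, and the results of \cite{AK} and \cite{Feng} quoted above follow from Pisot's classical theorem.

The proof is quantitative, and so it applies uniformly to all positions of a Cantor real base with redundant digits. Theorem~\ref{Thm:Automata} characterizes the bases in which normalization is computable by a finite B\"uchi automaton with advice, and shows that this property does not depend on the alphabets. Uncountably many bases have it, including transcendental ones. Theorem~\ref{Thm:Algebraic} shows that a number field appears as soon as the spectra of all positions, taken together, have no accumulation point. For alternate bases, we obtain the converse of \cite{CCMP} for all redundant alphabets (Corollary~\ref{Cor:Alternate}).

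The main tool is a local-to-global principle (Theorem~\ref{Thm:Characters}) which needs no discreteness assumption. It says that a character of $\R$ which is nearly trivial on a central window of the spectrum becomes, after a small correction, nearly trivial on the whole spectrum. We derive it from an inequality obtained by expanding a random real number in two ways. Two ingredients come from earlier work. Representations of zero that begin with a digit $1$ followed by a run of lowest digits appear, up to sign, in \cite[Proposition~3.2]{AK}. Lemma~\ref{Lem:Feng} adapts the maximal multiplicity argument of Feng \cite{Feng}, which goes back to Feng and Lau \cite{FL}.

Section~\ref{Sec:Prelim} sets up the notation. The inequality is proved in Section~\ref{Sec:Linear} and the local-to-global principle in Section~\ref{Sec:Characters}. Section~\ref{Sec:Meyer} contains the main theorem. Sections~\ref{Sec:Automata} and~\ref{Sec:Algebraic} treat normalization and algebraicity in Cantor real bases, and Section~\ref{Sec:Further} lists what remains open.

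\section{Preliminaries}
\label{Sec:Prelim}

We write $\Int{i}{j}$ for the set of integers between $i$ and $j$, and $|F|$ for the cardinality of a finite set $F$.

\subsection{Sets of real numbers}

A set $\Lambda\subseteq\R$ is \emph{relatively dense} if it meets all intervals of some fixed length, and \emph{uniformly discrete} if the distances between its distinct points are bounded away from $0$. It is a \emph{Meyer set} if it is relatively dense and $\Lambda-\Lambda$ is uniformly discrete \cite{Meyer,Lagarias}. A \emph{Pisot number} is an algebraic integer greater than $1$ whose other conjugates lie in the open unit disk. Pisot \cite{Pisot} proved that if $\beta>1$, $\xi\ne0$ and $\sum_n\|\xi\beta^n\|^2$ converges, then $\beta$ is a Pisot number. We also use two standard facts.

\begin{lemma}
\label{Lem:Bohr}
Let $F$ be a set of real numbers.
\begin{enumerate}
\item If $|F|\le K$ and $Q$ is a positive integer, then the set $B$ of integers $p$ such that $\|py\|\le 1/Q$ for all $y\in F$ is relatively dense, and $B\cap\N$ has lower density at least $Q^{-K}$.
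\item If $B\subseteq\N$ has lower density at least $\rho>0$ and $\|py\|\le1/6$ for all $p\in B$ and $y\in F$, then $F$ meets at most $4/\rho$ classes modulo $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sort the integers $p$ into at most $Q^K$ classes according to the intervals $[\frac jQ,\frac{j+1}Q)$ containing the fractional parts of the numbers $py$. Differences within a class belong to $B$. Hence finitely many translates of $B$ cover $\Z$, and $|B\cap\Int{0}{P-1}|\ge PQ^{-K}$ for all $P$.

For (2), let $y_1,\ldots,y_r\in F$ be distinct modulo $1$. The average of $|\sum_j e^{2\pi i py_j}|^2$ over $p\in\Int{0}{P-1}$ tends to $r$, while this quantity is at least $r^2/4$ for $p\in B$. Thus $\rho r^2/4\le r$.
\end{proof}

\subsection{Systems of weights and their spectra}

Let $0<\eta\le1$ and $M\ge2$. For a finite or infinite sequence $w=(w_0,w_1,\ldots)$ of positive real numbers, we set
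\[
	T_n=1+w_0+\cdots+w_{n-1}\qquad\text{and}\qquad o_n=T_n-w_n.
\]
We call $w$ an \emph{$\eta$-system} if $T_n\ge(1+\eta)w_n$ for every weight $w_n$. In this case
\begin{equation}
\label{Eq:Overlap}
	o_n\ge\tfrac{\eta}{2}T_n\qquad\text{and}\qquad T_{n+1}<2T_n.
\end{equation}
If in addition $T_n\le Mw_n$ for every weight $w_n$, we call $w$ an \emph{$(\eta,M)$-system}. We fix an integer $\ell=\ell(\eta,M)$ such that $(1+1/M)^\ell\ge4M/\eta$. In an $(\eta,M)$-system, we then have
\begin{equation}
\label{Eq:Growth}
	T_{n+1}\ge(1+\tfrac1M)T_n\qquad\text{and}\qquad T_{n+\ell}\ge\tfrac{4M}{\eta}T_n.
\end{equation}
For $k\le n$ and a positive integer $H$, we define
\[
	X_{k,n}=\Big\{\sum_{i=k}^{n-1}a_iw_i : a_i\in\{0,1\}\Big\}
	\qquad\text{and}\qquad
	Y_n^H=\Big\{\sum_{i=0}^{n-1}e_iw_i : e_i\in\Int{-H}{H}\Big\}.
\]
We abbreviate $X_n=X_{0,n}$ and $Y_n=Y_n^1=X_n-X_n$. The unions over all $n$ are denoted by $X$, $Y$ and $Y^H$. The set $Y$ is the \emph{spectrum} of $w$.

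\begin{lemma}
\label{Lem:Cover}
Let $w$ be an $\eta$-system and $k\le n$. Every interval $I\subseteq[0,T_n]$ of length at most $\eta T_k/2$, and in particular every point of $[0,T_n]$, is contained in $p+[0,T_k]$ for some $p\in X_{k,n}$.
\end{lemma}

\begin{proof}
For $i\ge k$, the interval $[0,T_{i+1}]$ is the union of $[0,T_i]$ and $w_i+[0,T_i]$, which overlap in an interval of length $o_i\ge\eta T_k/2$. So any subinterval of length at most $\eta T_k/2$ lies in one of the two. Apply this for $i=n-1,\ldots,k$.
\end{proof}

\subsection{Cantor real bases}
\label{Sub:Cantor}

For a Cantor real base $\B$ and $0\le i\le n$, we set
\[
	b_n=\frac1{\beta_0\cdots\beta_n}\qquad\text{and}\qquad
	\pi_{i,n}=\frac{b_i}{b_n}=\beta_{i+1}\cdots\beta_n.
\]
The \emph{greedy expansion} $d_{\B}(x)$ of $x\in[0,1]$ is the lexicographically greatest sequence of non-negative integers with value $x$; see \cite{CC}. Let $\m=(m_n)_{n\in\N}$ be a sequence of positive integers and let $R_n=\sum_{i>n}m_ib_i/b_n$. We say that the pair $(\B,\m)$ is \emph{redundant} if $\m$ is bounded and
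\[
	1<\inf_n R_n\le\sup_n R_n<+\infty.
\]
Since $\sum_{i>n}(\beta_i-1)b_i=b_n$, this is the case when $\m$ is bounded and $1+\eta\le\beta_n\le m_n+1-\eta$ for some $\eta>0$ and all $n$. For an alternate base, it is the case with $m_n=\lfloor\beta_n\rfloor$, and also with $m_n=\lceil\beta_n\rceil-1$ unless all the $\beta_n$ are integers.

Suppose that $(\B,\m)$ is redundant. The identity $\beta_{n+1}R_n=m_{n+1}+R_{n+1}$ shows that $\B$ is bounded. Together with $R_{n+1}>1$, it also shows by iteration that
\begin{equation}
\label{Eq:Tails}
	\Big\{\sum_{i>n}a_ib_i : a_i\in\Int{0}{m_i}\Big\}=[0,R_nb_n].
\end{equation}
The \emph{spectra at position $n$} are the sets $X(n)$, $Y(n)$ and $Y^H(n)$ of sums $\sum_{i=0}^ne_i\pi_{i,n}$ with $e_i$ in $\Int{0}{m_i}$, $\Int{-m_i}{m_i}$ and $\Int{-H}{H}$ respectively.

Let $w^{(n)}$ be the list $\pi_{n,n}/R_n,\ \pi_{n-1,n}/R_n,\ \ldots,\ \pi_{0,n}/R_n$ in which $\pi_{i,n}/R_n$ is repeated $m_i$ times. At the successive copies of $\pi_{i,n}/R_n$, the quotient $T_j/w_j$ takes the values $R_i,R_i+1,\ldots,R_i+m_i-1$. Hence $w^{(n)}$ is an $(\eta,M)$-system with $\eta$ and $M$ independent of $n$. Its sets $X$ and $Y$ are $X(n)/R_n$ and $Y(n)/R_n$.

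\subsection{Automata}

We refer to \cite{PP} for B\"uchi automata. A set $\mathcal L$ of infinite words over a finite alphabet is \emph{accepted with advice} \cite{Advice} if there are a finite B\"uchi automaton and a fixed infinite word $\alpha$ over a finite alphabet such that the automaton, reading $\alpha$ and $a$ in parallel, accepts exactly when $a\in\mathcal L$. By the closure properties of B\"uchi automata, these sets are closed under Boolean operations and projections.

Let $\D=(D_n)_{n\in\N}$ be a sequence of alphabets contained in a common finite subset of $\Z$; we call such a sequence \emph{bounded}. We let $Z(\B,\D)$ be the set of words $a\in\prod_nD_n$ of value $0$. \emph{Normalization over $\D$} is the set of pairs $(a,d_{\B}(x))$ with $a\in\prod_nD_n$ and $x=\val_{\B}(a)\in[0,1)$.

\begin{theorem}[Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a {\cite[Sections 6--8]{CCMP}}]
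\label{Thm:CCMP}
Let $\B$ and $\D$ have period $p$, with $0\in D_n$ for all $n$. Suppose that $\delta=\beta_0\cdots\beta_{p-1}$ is a Pisot number and that all $\beta_i$ lie in $\Q(\delta)$. Then $Z(\B,\D)$ and normalization over $\D$ are accepted by finite B\"uchi automata.
\end{theorem}

\section{Linear forms on the spectrum}
\label{Sec:Linear}

In this section, $w=(w_0,\ldots,w_{N-1})$ is a finite $(\eta,M)$-system with $N\ge1$. A vector $e\in\{-1,0,1\}^N$ is \emph{admissible} if $|e\cdot w|\le1$. For $u\in\R^N$, we let $\Phi(u)$ be the maximum of $|e\cdot u|$ over the admissible vectors $e$. We show that if $\Phi(u)$ is small, then $u$ is close to a multiple of $w$, with a bound independent of $N$.

\begin{proposition}
\label{Pro:Linear}
There is a constant $C=C(\eta,M)\ge1$ such that for all $u\in\R^N$, the number $\tau=u_{N-1}/w_{N-1}$ satisfies
\[
	|\tau|+\sum_{i=0}^{N-1}|u_i-\tau w_i|\le C\,\Phi(u).
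\]
\end{proposition}

Given $u$, let $S$ be the continuous function on $[0,T_N]$ that vanishes on $[0,1]$, is affine on each $[T_i,T_{i+1}]$, and satisfies $S(T_{i+1})-S(T_i)=u_i$. For $s\in\Int{0}{N-1}$, we consider the second difference
\[
	\gamma_s=S(T_s+w_s)-2S(T_s)+S(T_s-w_s).
\]
If $o_s<1$, then $\gamma_s=u_s-(u_0+\cdots+u_{s-1})$. Otherwise, there is a unique $k<s$ such that $T_k\le o_s<T_{k+1}$. With $\theta=(T_{k+1}-o_s)/w_k\in(0,1]$, we then have
\begin{equation}
\label{Eq:Fractional}
	w_s=\theta w_k+\sum_{i=k+1}^{s-1}w_i
	\qquad\text{and}\qquad
	\gamma_s=u_s-\theta u_k-\sum_{i=k+1}^{s-1}u_i.
\end{equation}

\begin{example}
Let $w_n=\frac12(\frac32)^n$, so that $T_n=2w_n$. For $s\ge2$, we get $\gamma_s=u_s-u_{s-1}-\frac34u_{s-2}$. The roots of $x^2-x-\frac34$ are $\frac32$ and $-\frac12$, so this polynomial behaves like the minimal polynomial of a Pisot number, except that its coefficients are not integers. Lemma~\ref{Lem:Random} says that such relations are averages of admissible vectors, and that they can be used at a positive proportion of the positions simultaneously. Lemma~\ref{Lem:Harnack} replaces the location of the roots.
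\end{example}

\begin{lemma}
\label{Lem:Random}
We have $\sum_{s}|\gamma_s|\le C_1\Phi(u)$ for some $C_1=C_1(\eta,M)$.
\end{lemma}

\begin{proof}
We first bound a single term. If $o_s<1$, let $e$ be the vector with $e_i=-1$ for $i<s$, $e_s=1$ and $e_i=0$ for $i>s$. Then $e\cdot w=1-o_s$ and $e\cdot u=\gamma_s$, so $|\gamma_s|\le\Phi(u)$.

Suppose that $o_s\ge1$ and take $k$ and $\theta$ as in \eqref{Eq:Fractional}. Let $x$ be uniformly distributed on $J_s=[w_s,w_s+w_k)$. We use two rules for choosing digits $a_k,\ldots,a_s$.
\begin{itemize}
\item Rule I: $a_s=1$ and $a_k=\cdots=a_{s-1}=0$.
\item Rule II: $a_s=0$, $a_{k+1}=\cdots=a_{s-1}=1$, and $a_k=1$ if $x\ge w_s+(1-\theta)w_k$, while $a_k=0$ otherwise.
\end{itemize}
The remainder $x-\sum_{i=k}^sa_iw_i$ equals $x-w_s$ under Rule I and $(x-w_s+\theta w_k)\bmod w_k$ under Rule II. Therefore:
\begin{itemize}
\item[$(*)$] Under both rules, the remainder is uniformly distributed on $[0,w_k)$. The expectation of $\sum_{i=k}^sa_iu_i$ under Rule I exceeds that under Rule II by $\gamma_s$.
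\end{itemize}
By Lemma~\ref{Lem:Cover}, we can choose $a_0,\ldots,a_{k-1}$ as a fixed Borel function of this remainder so that the final remainder lies in $[0,1]$. Put $a_i=0$ for $i>s$. The two rules produce random vectors $a,a'\in\{0,1\}^N$ such that $a\cdot w$ and $a'\cdot w$ lie in $[x-1,x]$. So $a-a'$ is always admissible. The expectation of $(a-a')\cdot u$ is $\gamma_s$, hence again $|\gamma_s|\le\Phi(u)$.

We now use many indices at once. An \emph{$n$-interval} is a half-open subinterval of $[0,T_n]$ whose length is between $\eta T_n/4$ and $\eta T_n/2$. Let $n'\ge n$ and let $x$ be uniformly distributed on a half-open interval $I\subseteq[0,T_{n'}]$ of length at least $\eta T_n/4$. Cut $I$ into pieces with lengths between $\eta T_n/4$ and $\eta T_n/2$. By Lemma~\ref{Lem:Cover}, each piece can be given digits $a_n,\ldots,a_{n'-1}$ whose subtraction moves it onto an $n$-interval. We fix these choices once for each $I$, $n$ and $n'$. The piece containing $x$ then provides digits, an $n$-interval $I'$, and a remainder $x'$ which is uniformly distributed on $I'$ conditionally on $I'$. We call this \emph{reducing $I$ to level $n$}.

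Fix $L>\ell$ such that $\frac\eta8(1+\frac1M)^L\ge2^{\ell+1}+1$. For $0\le n\le N-L$, we define a \emph{passage} from level $n+L$ to level $n$. Let $s=n+\ell$. By \eqref{Eq:Overlap} and \eqref{Eq:Growth}, we have $o_s\ge2MT_n$. So the index $k$ of \eqref{Eq:Fractional} exists and $T_k>o_s/2\ge MT_n$. It follows that $k>n$ and $w_k\ge T_n$.

Let $x$ be uniformly distributed on an $(n+L)$-interval $I$ with midpoint $z$. By Lemma~\ref{Lem:Cover}, fix $p\in X_{s+1,n+L}$ such that $0\le z-p\le T_{s+1}$. Since $J_s\subseteq[0,T_{s+1}]$, all points of $p+J_s$ are within $T_{s+1}\le2^{\ell+1}T_n$ of $z$. Half the length of $I$ is at least $\eta T_{n+L}/8\ge(2^{\ell+1}+1)T_n$. Hence $I$ consists of $p+J_s$ and two side intervals of length at least $T_n$. If $x$ lies in a side interval, we reduce that interval to level $n$. If $x\in p+J_s$, we use the digits of $p$, apply one of the two rules to $x-p$, and reduce $[0,w_k)\subseteq[0,T_k]$ to level $n$. The second case has probability at least $T_n/T_{n+L}\ge2^{-L}$.

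A passage thus yields digits $a_n,\ldots,a_{n+L-1}$ and a pair $(I',x')$, where $I'$ is an $n$-interval and $x'$ is conditionally uniform on $I'$. By $(*)$, the distribution of $(I',x')$ does not depend on the rule.

Fix a residue class modulo $L$ that meets $\Int{0}{N-L}$. Let $n'$ be its largest element not exceeding $N$, and start from a uniform point $x$ of some $n'$-interval. Put $a_i=0$ for $i\ge n'$, perform successive passages down to a level smaller than $L$, and choose the last digits by Lemma~\ref{Lem:Cover} as before. The distribution of the pair entering each passage does not depend on the rules used earlier. Therefore, replacing Rule II by Rule I at the index $s$ adds $P_s\gamma_s$ to the expectation of $a\cdot u$, where $P_s\ge2^{-L}$ does not depend on the other rules.

Let $a$ be obtained by using Rule I where $\gamma_s\ge0$ and Rule II elsewhere. Let $a'$ be obtained from the same $x$ with the opposite choices. Then $a-a'$ is admissible, and taking expectations gives
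\[
	2^{-L}\sum|\gamma_{n+\ell}|\le\Phi(u),
\]
where $n$ runs over the elements of $\Int{0}{N-L}$ in the chosen class. The $L$ classes together cover all but fewer than $L$ of the indices $s$. The lemma follows with $C_1=L2^L+L$.
\end{proof}

\begin{lemma}
\label{Lem:Harnack}
With $\tau=u_{N-1}/w_{N-1}$, we have $\sum_i|u_i-\tau w_i|\le C_2\sum_s|\gamma_s|$ for some $C_2=C_2(\eta,M)$.
\end{lemma}

\begin{proof}
The linear map $u\mapsto(\gamma_s)_s$ is triangular with unit diagonal, and $u-\tau w$ is linear in $u$. It is therefore enough to treat the case where $\gamma_s=1$ for one index $s$ and $\gamma_i=0$ for $i\ne s$. Then $u_i=0$ for $i<s$ and $u_s=1$. If $s=N-1$, the sum to be bounded is at most $T_s/w_s\le M$. So suppose that $s\le N-2$.

Set $V(x)=S(x)-\tau x$ and $V_i=V(T_i)$. Then $V_{i+1}-V_i=u_i-\tau w_i$. In particular $V_N=V_{N-1}$. Moreover,
\begin{equation}
\label{Eq:Mean}
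	V_i=\tfrac12V_{i+1}+\tfrac12V(o_i)\qquad\text{for }s<i<N.
\end{equation}
For $s<n<N$, let $[A_n,B_n]$ be the range of $V$ on $[\eta T_n/2,T_n]$ and let $\omega_n=B_n-A_n$.

We claim that $V$ takes its values in $[A_n,B_n]$ on the whole interval $[\eta T_n/2,T_N]$. Consider the smallest point of this interval at which $V$ attains its maximum. If it exceeds $T_n$, it is some $T_i$ with $i>n$, and $i\ne N$ because $V_N=V_{N-1}$. Since $\eta T_n/2\le o_i<T_i$, we have $V(o_i)<V_i$ and $V_{i+1}\le V_i$, which contradicts \eqref{Eq:Mean}. The minimum is treated in the same way, and the claim follows. As a consequence, $(\omega_n)$ is non-increasing and $|u_n-\tau w_n|\le\omega_n$.

Suppose that $n+\ell<N$. By the claim and \eqref{Eq:Mean}, we have $V_i-A_n\ge\frac12(V_{i+1}-A_n)$ and $B_n-V_i\ge\frac12(B_n-V_{i+1})$ for $n\le i<n+\ell$. Hence $V_n,\ldots,V_{n+\ell}$ all belong to
\[
	\big[A_n+2^{-\ell}(V_{n+\ell}-A_n),\ B_n-2^{-\ell}(B_n-V_{n+\ell})\big].
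\]
Since $\eta T_{n+\ell}/2\ge T_n$, we get $\omega_{n+\ell}\le(1-2^{-\ell})\omega_n$. Thus
\[
	\sum_{n>s}|u_n-\tau w_n|\le\ell2^\ell\omega_{s+1}.
\]

It remains to bound $\tau$. We have $0\le S\le1$ on $[0,T_{s+1}]$, and $S(T_{s+2})=2-S(o_{s+1})\in[1,2]$. By the claim, $V_{s+2}=V(x)$ for some $x\le T_{s+1}$. So $|\tau|w_{s+1}\le|\tau|(T_{s+2}-x)\le2$, whence $|\tau|T_{s+1}\le2M$. Therefore both $\omega_{s+1}$ and $\sum_{i\le s}|u_i-\tau w_i|$ are at most $1+2M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:Linear}]
The two lemmas give $\sum_i|u_i-\tau w_i|\le C_1C_2\Phi(u)$. Since $1/M\le w_0\le1$, the vector $(1,0,\ldots,0)$ is admissible and $|\tau|\le M(|u_0|+|u_0-\tau w_0|)\le M(1+C_1C_2)\Phi(u)$.
\end{proof}

\section{Spectrum and distribution modulo one}
\label{Sec:Characters}

We now transfer Proposition~\ref{Pro:Linear} from $\R$ to $\R/\Z$. The letter $C$ keeps its meaning from that proposition.

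\begin{theorem}
\label{Thm:Characters}
Let $w$ be a finite or infinite $(\eta,M)$-system and let $0<\varepsilon\le\frac1{6C}$. Suppose that $\xi\in\R$ satisfies $\|\xi y\|\le\varepsilon$ for all $y\in Y\cap[-1,1]$. Then there exists $\xi'\in\R$ such that
\[
	|\xi'-\xi|+\sum_i\|\xi'w_i\|\le C\varepsilon.
\]
\end{theorem}

\begin{proof}
We construct integers $p_0,p_1,\ldots$ such that the numbers $u_i=\xi w_i-p_i$ satisfy $\Phi(u_0,\ldots,u_{n-1})\le\varepsilon$ for each $n$, where $\Phi$ refers to the system $(w_0,\ldots,w_{n-1})$. For $p_0$, take an integer nearest to $\xi w_0$.

Suppose that $p_0,\ldots,p_{n-1}$ have been chosen. Proposition~\ref{Pro:Linear} gives $\tau$ such that
\begin{equation}
\label{Eq:Tau}
	|\tau|+\sum_{i<n}|u_i-\tau w_i|\le C\varepsilon.
\end{equation}
By Lemma~\ref{Lem:Cover} applied to the point $w_n\in[0,T_n]$, there is an admissible vector $f$ of length $n+1$ with $f_n=1$. Since $\|\xi(f\cdot w)\|\le\varepsilon$, we can choose $p_n$ so that $|f\cdot u|\le\varepsilon$. For every admissible $e$ of length $n+1$, we have
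\[
	|e\cdot u-e_n(u_n-\tau w_n)|
	=\Big|\tau(e\cdot w)+\sum_{i<n}e_i(u_i-\tau w_i)\Big|\le C\varepsilon.
\]
Taking $e=f$ gives $|u_n-\tau w_n|\le(C+1)\varepsilon$. Hence $|e\cdot u|\le(2C+1)\varepsilon\le\frac12$ for every admissible $e$. But $e\cdot u\equiv\xi(e\cdot w)$ modulo $1$, so $|e\cdot u|=\|\xi(e\cdot w)\|\le\varepsilon$. This completes the induction.

For each $n$, the number $\xi'_n=\xi-\tau$ with $\tau$ as in \eqref{Eq:Tau} satisfies $|\xi'_n-\xi|+\sum_{i<n}\|\xi'_nw_i\|\le C\varepsilon$. This proves the theorem for a finite system. For an infinite one, take a limit point of $(\xi'_n)$.
\end{proof}

It follows that the central window of the spectrum controls the spectra over all larger alphabets.

\begin{corollary}
\label{Cor:Alphabets}
In an $(\eta,M)$-system, if $|Y_n\cap[-1,1]|\le K$, then for all $H\ge1$,
\[
	|Y_n^H\cap[-H,H]|\le4(2H+1)\lceil6CH\rceil^{K}.
\]
\end{corollary}

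\begin{proof}
We may assume that $n\ge1$. Let $B$ be given by Lemma~\ref{Lem:Bohr}(1) for $F=Y_n\cap[-1,1]$ and $Q=\lceil6CH\rceil$. For $p\in B$, apply Theorem~\ref{Thm:Characters} to $(w_0,\ldots,w_{n-1})$ with $\xi=p$ and $\varepsilon=1/Q$. For all $y\in Y_n^H\cap[-H,H]$, we obtain
\[
	\|py\|\le H|p-\xi'|+H\sum_{i<n}\|\xi'w_i\|\le\frac{HC}{Q}\le\frac16.
\]
By Lemma~\ref{Lem:Bohr}(2), these numbers $y$ fall into at most $4Q^K$ classes modulo $1$.
\end{proof}

\section{Discrete spectra and Meyer sets}
\label{Sec:Meyer}

We let $\mu_n$ denote the largest number of points of $X_n$ in a closed interval of length $1$. The sequence $(\mu_n)$ is non-decreasing. The next lemma says that new weights create few new differences as long as $\mu_n$ does not grow.

\begin{lemma}
\label{Lem:Feng}
Let $w$ be an $\eta$-system and let $k\le j\le n$ be such that $\mu_k=\mu_n$ and $\eta T_j\ge8T_k$. Then $Y_n\cap[-1,1]\subseteq Y_j^3$.
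\end{lemma}

\begin{proof}
Say that $p,p'\in X_{j,n}$ are \emph{close} if the intersection of $p+[0,T_j]$ and $p'+[0,T_j]$ has length at least $\eta T_j/4$. We first show that this implies $p-p'\in Y_j$.

Choose a closed unit interval $I_0$ containing $\mu_k$ points of $X_k$, with left endpoint in $X_k$. Then $I_0\subseteq[0,T_k]$. Let $z$ be the midpoint of the intersection. By Lemma~\ref{Lem:Cover}, there is $q\in X_{k,j}$ such that $0\le z-p-q\le T_k$. The interval $I=p+q+I_0$ lies in $[z-T_k,z+T_k]$, hence in $p'+[0,T_j]$. It contains at least $\mu_k$ points of $p+X_j$. It also contains a point of $p'+X_j$, by Lemma~\ref{Lem:Cover} applied to the right endpoint of $I-p'$. All these points belong to $X_n$. Since $\mu_n=\mu_k$, the sets $p+X_j$ and $p'+X_j$ intersect, as required.

Now let $y\in Y_n\cap[-1,1]$. Write $y=p'-p+y'$ with $p,p'\in X_{j,n}$ and $y'\in Y_j$. Then $|p'-p|\le T_j$, and by symmetry we may assume that $p\le p'$. If $p'-p<\eta T_j/4$, then $p$ and $p'$ are close. Otherwise, the interval of length $\eta T_j/2$ centered at $p'$ lies in $[0,T_n]$, so it lies in $p''+[0,T_j]$ for some $p''\in X_{j,n}$. Its left half shows that $p''$ is close to $p$, and its right half shows that $p''$ is close to $p'$. In both cases $p'-p\in Y_j^2$, so $y\in Y_j^3$.
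\end{proof}

\begin{proposition}
\label{Pro:Uniform}
For all $K$ and $H$, there exists $K'=K'(\eta,M,K,H)$ such that in every $(\eta,M)$-system, $\mu_n\le K$ implies $|Y_n^H\cap[-H,H]|\le K'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Cover}, each weight can be written as $w_i=p+r$ with $p\in X_i$ and $r\in[0,1]$. Substituting this for $w_i$, we get
\begin{equation}
\label{Eq:OneMore}
	|Y_{i+1}^H\cap[-H,H]|\le(2H+1)\,|Y_i^{2H}\cap[-2H,2H]|.
\end{equation}

We argue by induction on $K$, the case $K=0$ being vacuous. By Corollary~\ref{Cor:Alphabets}, it suffices to bound $|Y_n\cap[-1,1]|$. Let $k$ be the least index such that $\mu_k=\mu_n$, and let $j=\min(k+\ell,n)$. Then $Y_n\cap[-1,1]\subseteq Y_j^3\cap[-3,3]$. This is trivial if $j=n$, and follows from \eqref{Eq:Growth} and Lemma~\ref{Lem:Feng} otherwise. If $k=0$, the latter set has at most $7^\ell$ elements. If $k\ge1$, then $\mu_{k-1}\le K-1$, and we conclude by the induction hypothesis and at most $\ell+1$ applications of \eqref{Eq:OneMore}.
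\end{proof}

We can now prove the main theorem. The weights need not be increasing, and no lower bound on their growth is assumed.

\begin{theorem}
\label{Thm:Main}
Let $(w_n)_{n\in\N}$ be a sequence of positive real numbers satisfying \eqref{Eq:Liminf}. The following assertions are equivalent.
\begin{enumerate}
\item The number of points of $X$ in an interval of length $1$ is bounded.
\item The point $0$ is isolated in $Y$.
\item The set $Y$ has no accumulation point in $\R$.
\item The set $Y^H$ is a Meyer set for every $H\ge1$.
\item For every $\varepsilon>0$, the set $\{\xi\in\R : \sum_{n}\|\xi w_n\|\le\varepsilon\}$ is relatively dense.
\end{enumerate}
\end{theorem}

\begin{proof}
None of the assertions changes when all weights are divided by a large constant. So we may assume that $w$ is an $\eta$-system. The implications $(4)\implies(3)\implies(2)\implies(1)$ are clear. Since $X$ is infinite, (1) implies that $T_n$ tends to infinity.

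Suppose that (5) holds. Take $\varepsilon=\frac1{8H}$ and let $\lambda$ be such that every interval of length $\lambda$ contains an element $\xi$ of the set in (5). If $y\in Y^{2H}$ is non-zero, then $\|\xi y\|\le\frac14$ for all these $\xi$. This inequality fails on an interval of length $\frac1{2|y|}$, so $|y|\ge\frac1{2\lambda}$. Thus every $Y^H$ is uniformly discrete. In particular (1) holds, so $T_n\to+\infty$ and $Y$ is relatively dense by Lemma~\ref{Lem:Cover}. As $Y^H-Y^H=Y^{2H}$, we obtain (4).

Suppose that (1) holds. Then $(\mu_n)$ is eventually constant, and Lemma~\ref{Lem:Feng} shows that $Y\cap[-1,1]$ is finite. Let $\varepsilon>0$ be small. By Lemma~\ref{Lem:Bohr}(1), the integers $p$ such that $\|py\|\le\varepsilon$ for all $y\in Y\cap[-1,1]$ are relatively dense. Fix such a $p$. If $w$ is an $(\eta,M)$-system, Theorem~\ref{Thm:Characters} gives (5) at once. In general, we first group the weights.

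Let $n_0=0$, write $t_j=T_{n_j}$, and let $n_{j+1}$ be the least index such that $T_{n_{j+1}}\ge(1+\frac\eta{10})t_j$. The $j$-th \emph{block} consists of the weights with indices in $\Int{n_j}{n_{j+1}-1}$. Its sum $W_j$ satisfies
\[
	\frac{\eta}{10}t_j\le W_j\le\Big(\frac\eta{10}+\frac{1+\eta/10}{1+\eta}\Big)t_j\le\frac{t_j}{1+\eta/2}.
\]
A \emph{variant} of $w$ is obtained as follows. Choose a parity. Split each block whose index $j$ has this parity into two possibly empty parts, replace each part by its sum, and discard a sum if it is smaller than $\eta W_j/8$. At most one of the two sums is discarded. Replace each other block by $W_j$. The sequence $(W_j)$ is itself a variant.

If $w'$ is a weight of a variant coming from block $j$, and $T'$ is $1$ plus the sum of the preceding weights of the variant, then
\[
	(1+\tfrac\eta4)w'\le(1-\tfrac\eta8)t_j\le T'\le2t_j\le\tfrac{160}{\eta^2}w'.
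\]
So all variants are $(\eta/4,160/\eta^2)$-systems, and their spectra are contained in $Y$. Let $C=C(\eta/4,160/\eta^2)$ and assume that $\varepsilon<\eta/(320C)$. Applied to $p$, Theorem~\ref{Thm:Characters} gives a number $\xi$ for $(W_j)$ and a number $\xi'$ for any other variant.

We claim that $\xi'=\xi$. We have $|\xi-\xi'|\le2C\varepsilon$, and $\|(\xi-\xi')W_j\|\le2C\varepsilon$ for all $j$ of the parity that was not split. Moreover $W_0,W_1\le2$ and $W_{j+2}\le4t_j\le40W_j/\eta$. Since $160C\varepsilon/\eta<\frac12$, induction gives $|\xi-\xi'|W_j\le4C\varepsilon$ for all $j$ of that parity. As $W_j\to+\infty$, the claim follows.

Now write $x\in X$ as $\sum_jx_j$, where $x_j$ is the sum of a part of block $j$. Split the blocks of one parity into this part and its complement. For each of these blocks, $x_j$ or $W_j-x_j$ is a weight of the resulting variant. So the sum of the $\|\xi x_j\|$ over that parity is at most $2C\varepsilon$. Therefore $\|\xi x\|\le4C\varepsilon$ for all $x\in X$.

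Finally, let $\theta_n\in(-\frac12,\frac12]$ be congruent to $\xi w_n$ modulo $1$. The partial sums of the positive $\theta_n$ stay within $4C\varepsilon$ of $\Z$ and increase by steps of at most $4C\varepsilon<\frac14$. Hence they never exceed $4C\varepsilon$. The negative $\theta_n$ are treated likewise. We get $\sum_n\|\xi w_n\|\le8C\varepsilon$ and $|\xi-p|\le C\varepsilon$, which proves (5).
\end{proof}

The strict inequality in \eqref{Eq:Liminf} cannot be relaxed.

\begin{example}
Choose distinct numbers $g_n\in[1,2]$ and define $w_n=w_0+\cdots+w_{n-1}+g_n$. The quotient in \eqref{Eq:Liminf} tends to $1$. The gaps between consecutive points of $X$ are exactly the numbers $g_n$, so (1) and (2) hold. However, the $g_n$ belong to $Y$, so (3) fails.
\end{example}

\section{Normalization in Cantor real bases}
\label{Sec:Automata}

We return to the notation of Section~\ref{Sub:Cantor}.

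\begin{theorem}
\label{Thm:Automata}
Let $(\B,\m)$ be redundant. The following assertions are equivalent.
\begin{enumerate}
\item The number of points of $X(n)$ in an interval of length $1$ is bounded independently of $n$.
\item For every $H$, the cardinality of $Y^H(n)\cap[-H,H]$ is bounded independently of $n$.
\item For every $\varepsilon>0$, there exists $\rho>0$ such that for all $n$, the set of $p\in\N$ for which
\[
	\min_{\xi\in\R}\Big(|\xi-p|+\sum_{i=0}^n\|\xi\beta_{i+1}\cdots\beta_n\|\Big)\le\varepsilon
\]
has lower density at least $\rho$.
\item The set $Z(\B,\D)$ is accepted with advice for $D_n=\Int{-m_n}{m_n}$.
\item Normalization over $\D$ is accepted with advice for $D_n=\Int{0}{m_n}$.
\item For every bounded $\D$, both $Z(\B,\D)$ and normalization over $\D$ are accepted with advice.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\implies(2)$ is Proposition~\ref{Pro:Uniform} for the systems $w^{(n)}$.

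Suppose that (2) holds. Apply Lemma~\ref{Lem:Bohr}(1) to $F=Y(n)\cap[-R_n,R_n]$, whose size is bounded, with $Q\ge\max(6C,C/\varepsilon)$. For $p\in B$, apply Theorem~\ref{Thm:Characters} to $w^{(n)}$ and the real number $pR_n$. Dividing the resulting number by $R_n$ gives (3). Conversely, (3) with $\varepsilon=\frac1{6H}$ gives $\|py\|\le\frac16$ for all $y\in Y^H(n)\cap[-H,H]$ and all $p$ in the set of (3). So (2) follows from Lemma~\ref{Lem:Bohr}(2).

Let us show that $(2)\implies(6)$. A word $e$ over $\Int{-H}{H}$ has value $0$ if and only if all the numbers $y_n=\sum_{i\le n}e_i\pi_{i,n}$ satisfy $|y_n|\le HR_n$. By (2), there are boundedly many such values at each position $n$. Number them, and let the $n$-th letter of the advice be the table of the transitions $y_n=\beta_ny_{n-1}+e_n$ with $e_n\in D_n$, where $y_{-1}=0$. The automaton that follows these tables accepts $Z(\B,\D)$.

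Hence equality of values is accepted with advice over any bounded alphabets. After adding $d_{\B}(1)$ to the advice, so is the relation $\val_{\B}(v)=1+\val_{\B}(z)$. Let $G\ge\sup_n\beta_n$ be an integer. A word $v$ over $\Int{0}{G}$ has value at least $1$ if and only if this relation holds for some $z$ over a suitable finite alphabet of non-negative integers. Furthermore, $v$ is the greedy expansion of a number in $[0,1)$ if and only if $\val_{\B}(v)<1$ and no lexicographically greater word over $\Int{0}{G}$ has the same value. By closure under Boolean operations and projections, normalization is accepted with advice.

Clearly, (6) implies (4) and (5). Suppose that (4) holds with an automaton having $q$ states. By \eqref{Eq:Tails}, each $y\in Y(n)\cap[-1,1]$ is the number $y_n$ of some word in $Z(\B,\D)$. Accepting runs for two different values of $y$ are in different states after $n+1$ letters, since otherwise exchanging their tails would give an accepted word of non-zero value. So $|Y(n)\cap[-1,1]|\le q$, and (1) holds.

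Finally, suppose that (5) holds with $q$ states. Let $x\in[0,1)$. By \eqref{Eq:Tails}, each point of $b_nX(n)\cap[x-b_n,x]$ is the value of the first $n+1$ digits of a word $a\in\prod_i\Int{0}{m_i}$ of value $x$. The same exchange argument, applied to the pairs $(a,d_{\B}(x))$, shows that there are at most $q$ such points. Fix $n_0$ such that $(R_{n_0}+1)b_{n_0}<1$. For $n>n_0$, the sums $\sum_{n_0<i\le n}a_ib_i$ lie in $[0,R_{n_0}b_{n_0}]$, so any interval of length $b_n$ contains at most $q$ of them. The set $b_nX(n)$ is a union of at most $\prod_{i\le n_0}(m_i+1)$ translates of the set of these sums. This proves (1).
\end{proof}

These conditions do not force the base to be algebraic. The next example is the classical Ostrowski numeration, for which automata performing addition are known \cite{Sturmian}.

\begin{example}
Let $(c_n)$ be a bounded sequence of positive integers, let $\beta_n$ be the continued fraction $[c_n;c_{n+1},c_{n+2},\ldots]$, and let $m_n=c_n$. The pair $(\B,\m)$ is redundant. With $b_{-1}=1$, we have $b_{n-1}=c_nb_n+b_{n+1}$. Define $q_{-1}=0$, $q_0=1$ and $q_{n+1}=c_nq_n+q_{n-1}$. The sequence $(-1)^nq_n$ satisfies the same recurrence as $b_n$. So for digits $e_i\in\Int{-H}{H}$, there are integers $r$ and $s$ such that
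\[
	\sum_{i\le n}e_ib_i=rb_n+sb_{n+1}
	\qquad\text{and}\qquad
	|rq_n-sq_{n+1}|\le H\sum_{i\le n}q_i\le4Hq_n.
\]
If the first sum is at most $Hb_n$ in modulus, then $|s|\le5H$ and $|r|\le6H$. Thus assertion (2) of Theorem~\ref{Thm:Automata} holds for all these uncountably many bases.
\end{example}

\section{Discreteness of the spectrum and algebraicity of the base}
\label{Sec:Algebraic}

For an alternate base, the zero automaton of \cite{CCMP} draws its states from the spectra of all positions. This leads us to consider the union of the sets $Y(n)$. Note that these sets do not involve $\beta_0$.

We say that a Cantor real base $\B$ is \emph{of Pisot type} if the following three conditions hold.
\begin{itemize}
\item The field $\K=\Q(\beta_1,\beta_2,\ldots)$ is a number field.
\item There is a positive integer $d$ such that all the numbers $d\pi_{i,n}$ are algebraic integers.
\item For every embedding $\sigma\colon\K\to\C$ other than the identity, the sums $\sum_{i=0}^n|\sigma(\pi_{i,n})|$ are bounded independently of $n$.
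\end{itemize}

\begin{theorem}
\label{Thm:Algebraic}
Let $(\B,\m)$ be redundant. The following assertions are equivalent.
\begin{enumerate}
\item The set $\bigcup_nY(n)$ has no accumulation point in $\R$.
\item For every $H$, the set $\bigcup_nY^H(n)$ has no accumulation point in $\R$.
\item The base $\B$ is of Pisot type.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (3) holds. If $y$ ranges over a bounded subset of $\bigcup_nY^H(n)$, the numbers $dy$ are algebraic integers of $\K$ all of whose conjugates are bounded. There are finitely many of those, so (2) holds. The implication $(2)\implies(1)$ is clear.

Suppose that (1) holds. Let $F_n=Y(n)\cap[-R_n,R_n]$. The set $F=\bigcup_nF_n$ is finite. By Lemma~\ref{Lem:Cover} for $w^{(n)}$, each $\pi_{i,n}$ differs by an element of $F_n$ from an integer combination of $\pi_{i+1,n},\ldots,\pi_{n,n}$. Hence $F_n$ generates the same additive group as $\pi_{0,n},\ldots,\pi_{n,n}$. It follows that the $\Q$-vector spaces spanned by $b_0,\ldots,b_n$ have bounded dimension. So they are equal to a fixed space $W$ for all $n\ge n_0$.

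Let $\varphi\colon W\to\C$ be $\Q$-linear. We apply Proposition~\ref{Pro:Linear} to $w^{(n)}$, assigning the real part, and then the imaginary part, of $\varphi(b_i)$ to each copy of $\pi_{i,n}/R_n$. Since the last weight is $\pi_{0,n}/R_n$, we get
\begin{equation}
\label{Eq:Phi}
	\sum_{i=0}^n\Big|\varphi(b_i)-\frac{b_i}{b_0}\varphi(b_0)\Big|\le2C\max_{y\in F_n}|\varphi(b_ny)|.
\end{equation}

The ring $\K_0=\{\lambda\in\R : \lambda W\subseteq W\}$ has finite dimension over $\Q$, so it is a number field. For $n\ge n_0$, the space $W/b_n$ is spanned by a subset of $F$, so it takes finitely many values. If $W/b_n=W/b_{n'}$, then $b_n/b_{n'}\in\K_0$. Therefore the numbers $b_ny$ with $n\ge n_0$ and $y\in F_n$ lie on finitely many $\K_0$-lines of $W$.

Let $\varphi\colon W\to\K_0$ be $\K_0$-linear with $\varphi(b_0)=0$. The quotient $\varphi(x)/x$ is constant on each $\K_0$-line, so the right-hand side of \eqref{Eq:Phi} is $O(b_n)$. Letting $n$ tend to infinity, we obtain $\varphi(b_i)=0$ for all $i$, that is, $\varphi=0$. This shows that $W=\K_0b_0$. Hence $\beta_n\in\K_0$ for all $n\ge1$, and $\K$ is a number field. All the $\pi_{i,n}$ lie in the group generated by the finite set $F\subseteq\K$, so they have a common denominator $d$.

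Let $\sigma$ be an embedding of $\K$ other than the identity. Extend it to $\K_0$, and apply \eqref{Eq:Phi} to $\varphi(x)=\sigma(x/b_0)$. Writing $z_i=\sigma(b_i/b_0)$, we obtain a constant $C'$ such that
\[
	\sum_{i=0}^n|z_i-b_i/b_0|\le C'|z_n|\qquad\text{for all }n.
\]
Since $\sigma$ is not the identity, $z_i\ne b_i/b_0$ for some $i$. So the non-zero numbers $z_n$ are bounded away from $0$. As $\sum_ib_i$ converges, it follows that $\sum_{i\le n}|z_i|=O(|z_n|)$. Finally, $\sigma(\pi_{i,n})=z_i/z_n$, so $\B$ is of Pisot type.
\end{proof}

For a base and alphabets $\Int{-m_n}{m_n}$ of period $p$, the spectrum defined in \cite{CCMP} is $\Lambda=\bigcup_{k\ge1}Y(kp-1)$.

\begin{corollary}
\label{Cor:Alternate}
Let $\B$ and $\m$ have period $p$, with $R_n>1$ for all $n$, and let $\delta=\beta_0\cdots\beta_{p-1}$. The following assertions are equivalent.
\begin{enumerate}
\item The point $0$ is isolated in $\Lambda$.
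\item The set $\Lambda$ has no accumulation point in $\R$.
\item The set $Z(\B,\D)$ with $D_n=\Int{-m_n}{m_n}$ is accepted by a finite B\"uchi automaton.
\item Normalization over $D_n=\Int{0}{m_n}$ is accepted by a finite B\"uchi automaton.
\item The number $\delta$ is a Pisot number and $\beta_0,\ldots,\beta_{p-1}\in\Q(\delta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first check that (5) holds if and only if $\B$ is of Pisot type. Each $\pi_{i,n}$ is $\delta^{\lfloor(n-i)/p\rfloor}$ times one of finitely many elements of $\K$, so (5) implies that $\B$ is of Pisot type. Conversely, if $\B$ is of Pisot type, the powers of $\delta$ have a common denominator, so $\delta$ is an algebraic integer. Every embedding $\sigma$ of $\K$ other than the identity satisfies $|\sigma(\delta)|<1$. Hence $\K=\Q(\delta)$ and $\delta$ is a Pisot number.

By Theorems~\ref{Thm:Algebraic} and~\ref{Thm:CCMP}, assertion (5) implies (2), (3) and (4), and (2) implies (1). Each of (1), (3) and (4) implies the conditions of Theorem~\ref{Thm:Automata}. In the case of (1), this is because the sets $X(kp-1)$ are uniformly discrete with a common constant and $\pi_{n,n'}X(n)\subseteq X(n')$ for $n\le n'$. So for each $H$, the sets $Y(n)\cap[-H,H]$ have bounded cardinality. Since $Y(n)\subseteq Y(n+p)$, their union is finite. By Theorem~\ref{Thm:Algebraic}, the base $\B$ is of Pisot type.
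\end{proof}

\section{Further work}
\label{Sec:Further}

Suppose that \eqref{Eq:Liminf} holds and that $\sum_n\|\xi w_n\|$ diverges for all $\xi\ne0$. Theorem~\ref{Thm:Main} shows that $0$ is an accumulation point of $Y$. For powers of a single number, scaling then shows that $Y$ is dense in $\R$. We do not know whether $Y$ is dense in general.

Our results concern the small gaps of $X$. Komornik's conjecture on the large gaps, recalled in \cite{Feng}, asserts that the gaps between sums of distinct powers of $\beta$ tend to $0$ for every non-Pisot $\beta$ below the golden ratio. We do not prove it. Lemma~\ref{Lem:Random} averages over the number being expanded, whereas the conjecture requires control of every single number.

The bound in Proposition~\ref{Pro:Uniform} is a tower of exponentials whose height grows with $K$, and we have no reason to think that it is close to the truth. Finally, we have not treated complex weights. The two rules of Lemma~\ref{Lem:Random} rely on a rotation of the circle $\R/w_k\Z$, and a substitute for it would be needed in the plane.

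\end{document}
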